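\documentclass[11pt]{article}
\usepackage[margin=2.5cm]{geometry}
\usepackage{amsmath,amssymb,booktabs,hyperref}

\title{Naked Singularities and Black Hole Stability from Three Images of a Luminous Ring in the Quantum Oppenheimer-Snyder Model}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We study the inverse problem for the photon rings of quantum Oppenheimer-Snyder (qOS) spacetimes. A single gap parameter mixes the quantum correction $\hat\alpha$ with the unknown emission radius, so that stable black holes, unstable black holes and naked singularities produce overlapping intervals. We prove that a second gap parameter removes this degeneracy completely. For every qOS spacetime with a photon sphere, $0\le\hat\alpha/M^2\le 729/256$, and every emission radius outside that sphere, any three images formed outside the photon sphere determine the mass, the quantum parameter and the emission radius uniquely. The result is global, uses no strong-deflection approximation, and includes the direct image and the first photon ring. The number three is optimal, although two images suffice when the mass is known. Consequently, two curves in the plane of gap parameters separate unstable black holes, stable black holes and naked singularities without overlap. The proof applies to all metrics with $f=1-2M/r+q/r^k$, $q\ge0$ and integer $k\ge2$ that have a photon sphere, including the Reissner--Nordstr\"om solution.
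\end{abstract}

\noindent\textbf{Keywords:} Photon Rings, Gap Parameters, Naked Singularities, Black Hole Thermodynamics

\tableofcontents

\section{Introduction}\label{sec1}

Effective models of gravitational collapse turn quantum-gravity proposals into metrics that can be compared with observations. The quantum Oppenheimer--Snyder (qOS) spacetime \cite{qos} is one of the simplest examples. It differs from the Schwarzschild solution by a single term, controlled by a parameter $\hat\alpha$. The ratio $\hat\alpha/M^2$ decides whether there is a horizon and, if so, whether the black hole is locally thermodynamically stable \cite{LIRQ}.

The images of M87$^*$ and Sgr~A$^*$ \cite{EHT1,EHT2} have motivated the use of photon rings to measure parameters of this kind \cite{GHW,Johnson,BHEX}. A luminous ring of radius $r_S$ produces a sequence of images with impact parameters $b_n$, $n=0,1,2,\dots$. Their ratios do not depend on the mass or the distance, but they do depend on $r_S$, which is usually unknown. Wielgus \cite{Wielgus} computed these ratios numerically for several spherical metrics. Aratore, Tsupko and Perlick \cite{ATP} obtained the gap parameter $\Delta_n=1-b_{n+1}/b_n$ for $n\ge2$ in the strong-deflection limit \cite{BS}, and assigned to each metric the interval that $\Delta_n$ covers as $r_S$ varies. The competition between geometry and emission has also been examined with synchrotron disk models \cite{Urso}.

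Recently, Ladino, Idrissov, Romero-Figueroa and Quevedo \cite{LIRQ} applied the interval method to the qOS model. For emission outside the innermost stable circular orbit (ISCO), they found $\Delta_2\in[0.0022,0.0057]$ for Schwarzschild, $[0.0040,0.0092]$ for the extremal black hole, and $[0.0058,0.0118]$ for a naked singularity with $\hat\alpha=2.32M^2$. The last interval is disjoint from the first, but it overlaps the second. Moreover, the thermodynamic branch remains undetermined for $\Delta_2\in[0.0033,0.0080]$. Their sharper test, based on the $n=1$ ring, requires a known mass and a disk whose inner edge is at the ISCO.

The idea of using a third image to break such degeneracies is due to Broderick, Tiede, Pesce and Gold \cite{BTPG}, who demonstrated it numerically for the mass and spin of a Kerr black hole seen face-on. Three ring radii also give an estimate of the Lyapunov exponent of the photon orbit \cite{BSG,SBG,SB}. This estimate is independent of the source only in the limit of high order, and it is biased for the lowest rings \cite{SB25}. Global uniqueness has been proved for a different observable, a segment of the Kerr critical curve \cite{Hioki}. To our knowledge, no such result is available for three images of finite order with unknown mass and emission radius.

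In this work, we prove this result for the qOS model. Two exact gap parameters, for instance $\Delta_0$ and $\Delta_1$, determine $\hat\alpha/M^2$ and $r_S/M$ uniquely for all $0\le\hat\alpha/M^2\le729/256$ and all emission radii outside the photon sphere. Thus, the overlaps found in Ref.~\cite{LIRQ} disappear, and a naked singularity in this range is distinguished from every qOS black hole, however close it is to extremality. We also show that a single gap parameter cannot achieve this. The key step is a convexity property of the response of the images to the metric parameters. All derivations are analytical, and the few ray-tracing values used for illustration are quoted from Ref.~\cite{LIRQ}.

Section~\ref{sec2} collects the required properties of the spacetime. In Section~\ref{sec3}, we derive exact expressions for the images, establish the convexity property, and obtain the uniqueness result. Section~\ref{sec4} translates it into tests of the horizon and of thermodynamic stability. Section~\ref{sec5} contains the conclusions and the limits of the analysis.

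\section{Quantum Oppenheimer-Snyder Model}\label{sec2}

In units $G=c=1$, we consider the line element
\begin{equation}
ds^2=-f\,dt^2+f^{-1}dr^2+r^2d\Omega^2,\qquad f=1-\frac{2M}{r}+\frac{q}{r^k},\qquad q=aM^k,
\label{metric}
\end{equation}
where $M>0$, $a\ge0$, and $k\ge2$ is a fixed integer. The qOS metric corresponds to $k=4$ and $a=\hat\alpha/M^2$. We keep $k$ arbitrary because this does not complicate the proof, and because $k=2$ gives the Reissner--Nordstr\"om (RN) metric with $a=Q^2/M^2$.

\subsection{Black Holes and Naked Singularities}

In terms of $u=1/r$, the effective potential for photons satisfies
\begin{equation}
V=u^2f=u^2-2Mu^3+qu^{k+2},\qquad V'=2u\,g(u),\qquad g=1-3Mu+\tfrac{k+2}{2}\,qu^k .
\label{potential}
\end{equation}
The function $g$ is convex, with $g(0)=1$. Its first positive zero $u_{ph}=1/r_{ph}$ is the outer photon sphere. Introducing $\beta=\frac{k+2}{2}qu_{ph}^k$, the conditions $g(u_{ph})=0$ and $g'(u_{ph})\le0$ become
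\begin{equation}
3Mu_{ph}=1+\beta,\qquad a=\frac{2\cdot3^k}{k+2}\,\frac{\beta}{(1+\beta)^k},\qquad 0\le\beta\le\frac1{k-1}.
\label{beta}
\end{equation}
On this interval $a$ increases strictly with $\beta$. Hence, a photon sphere exists precisely for $0\le a\le a_c$, where $a_c=a|_{\beta=1/(k-1)}$ equals $729/256$ for qOS and $9/8$ for RN. Equation~\eqref{beta} gives two relations that will be used repeatedly,
\begin{equation}
3M-\tfrac{k+2}{2}\,qu_{ph}^{k-1}=\frac1{u_{ph}},\qquad
kqu_{ph}^{k-1}=\frac{6M}{k+2}\,\frac{k\beta}{1+\beta}<2M .
\label{basic}
\end{equation}
The qOS metric has a horizon for $a\le a_{ext}=27/16$, and describes a naked singularity for $a>a_{ext}$ \cite{qos,LIRQ}. We call a configuration $(M,a,r_S)$ \emph{admissible} if
\begin{equation}
M>0,\qquad 0\le a\le a_c,\qquad r_{ph}<r_S<\infty .
\label{admissible}
\end{equation}
This includes all the configurations for which gap intervals were computed in Ref.~\cite{LIRQ}, as well as emission between the photon sphere and the ISCO.

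\subsection{Black Hole Thermodynamics}

For a qOS black hole with horizon radius $r_h$, let $z=\sqrt{1-\hat\alpha/r_h^2}\in[1/2,1]$. With the Bekenstein--Hawking entropy and its conjugate temperature, one has \cite{LIRQ}
\begin{equation}
r_h=M(1+z),\qquad a=(1-z)(1+z)^3,\qquad C_{\hat\alpha}=\frac{2\pi r_h^2z^2(2z-1)}{1+z-3z^2},
\label{thermo}
\end{equation}
where $C_{\hat\alpha}$ is the heat capacity at fixed $\hat\alpha$. The parameter $a$ decreases strictly with $z$. The Davies point \cite{Davies}, where $C_{\hat\alpha}$ diverges, is $z_m=(1+\sqrt{13})/6$, that is,
\begin{equation}
a_m=\frac{125+23\sqrt{13}}{162}\simeq1.2835 .
\end{equation}
The black hole is locally unstable for $a<a_m$ and locally stable for $a_m<a<a_{ext}$. Therefore, both the existence of the horizon and the stability branch are known once $a$ has been measured.

\section{Exact Photon Rings}\label{sec3}

We consider a thin equatorial ring of radius $r_S$, or a sharp feature of a disk such as its inner edge, seen from infinity at inclination $0\le\theta_0<\pi/2$. The ray that forms the image of order $n$ at the polar angle $\varphi$ on the screen sweeps out the angle \cite{ATP}
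\begin{equation}
\Phi=\left(n+\tfrac12\right)\pi+\arctan(\tan\theta_0\sin\varphi)
\label{sweep}
\end{equation}
in its orbital plane. In particular, $\Phi=(n+\frac12)\pi$ along the horizontal axis $\varphi\in\{0,\pi\}$, whatever the inclination. Throughout, an \emph{image} is one formed by a ray that stays outside the photon sphere. The additional inner images of a naked singularity are not used, so nothing needs to be assumed about its core.

\subsection{Motion of Photons}

Denoting by a dot the derivative with respect to the orbital angle $\phi$, a ray with impact parameter $b$ obeys
\begin{equation}
\dot u^2+V(u)=b^{-2},\qquad \ddot u=-u\,g(u).
\label{orbit}
\end{equation}
We label the rays leaving $u_S=1/r_S$ by the initial value $y=\dot u(0)$, so that $b^{-2}=y^2+V(u_S)$. The rays that escape without reaching the photon sphere are those with $y<y_c=\sqrt{V(u_{ph})-V(u_S)}$. They have a turning point if $y>0$, and move directly outward if $y\le0$. Along each of them we define
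\begin{equation}
I_m(y)=\int_0^\Phi u^m\,d\phi,\qquad m=0,1,2,\dots,\qquad I_0=\Phi .
\end{equation}

The function $s=u\sqrt f$ is analytic on $[0,u_{ph})$, with $ds/du=g/\sqrt f>0$. Thus, it has an analytic inverse $u=U(s)$ on $[0,s_{ph})$, where $s_{ph}=\sqrt{V(u_{ph})}$. Since $\dot u$ decreases strictly along a ray, we can write
\begin{equation}
s=\frac{\sin\chi}{b},\qquad \dot u=-\frac{\cos\chi}{b},\qquad d\phi=-U'(s)\,d\chi ,
\end{equation}
where $\chi$ decreases from the emission angle $\psi\in(0,\pi)$ to zero. With $s_S=\sqrt{V(u_S)}$, we have $y=-s_S\cot\psi$ and
\begin{equation}
I_m=\int_0^\psi (U^mU')\!\left(\frac{s_S\sin\chi}{\sin\psi}\right)d\chi .
\end{equation}
Expanding $U^mU'=\sum_{\ell\ge m}c_{m,\ell}\,s^\ell$, where $c_{m,m}=1$, we obtain
\begin{equation}
I_m(y)=\sum_{\ell\ge m}c_{m,\ell}\,s_S^\ell\,F_\ell\!\left(\frac{y}{s_S}\right),\qquad
F_\ell(-\cot\psi)=\frac1{\sin^\ell\psi}\int_0^\psi\sin^\ell\chi\,d\chi .
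\label{series}
\end{equation}
Expansions of this type are familiar from weak-deflection lensing \cite{Jia,HJ,PO}. Here we need sign and ordering properties that hold at all orders. We derive them separately for the coefficients $c_{m,\ell}$, which contain the metric, and for the functions $F_\ell$, which are universal.

\subsection{Expansion Coefficients}

Differentiating $s^2=V(U)$ and multiplying by $s/U$ gives $Uf(U)=s\,g(U)\,U'$, with $f$ regarded as a polynomial in $u$. We multiply this identity by $U^m$ and compare the coefficients of $s^{\ell+1}$. That coefficient of $U^{j+1}$ is $(j+1)c_{j,\ell}/(\ell+1)$. Suppressing the index $\ell$, and setting $c_{j,\ell}=0$ for $j>\ell$, we find
\begin{equation}
(m+1)c_m-2M(m+2)c_{m+1}+q(m+k+1)c_{m+k}
=(\ell+1)\left[c_m-3Mc_{m+1}+\tfrac{k+2}2qc_{m+k}\right].
\end{equation}
For $0\le m<\ell$, this is equivalent to
\begin{equation}
c_{m,\ell}=2M(1+\xi)\,c_{m+1,\ell}-q(1+k\xi)\,c_{m+k,\ell},\qquad
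\xi=\frac12+\frac{m-1}{2(\ell-m)} .
\label{recursion}
\end{equation}
As a check, for RN it gives $c_{0,1}=2M$ and $c_{0,2}=\frac{15}2M^2-\frac32Q^2$, which reproduce the standard deflection angle $4M/b+3\pi(5M^2-Q^2)/(4b^2)$.

Let $\rho_{m,\ell}=c_{m+1,\ell}/c_{m,\ell}$ for $m<\ell$, and $\rho_{m,\ell}=0$ for $m\ge\ell$. Whenever the coefficients with first index $m+1,\dots,\ell$ are positive, Eq.~\eqref{recursion} reads
\begin{equation}
\frac{c_{m,\ell}}{c_{m+1,\ell}}=(2M-q\Pi)+\xi\,(2M-kq\Pi),\qquad
\Pi=\prod_{j=m+1}^{m+k-1}\rho_{j,\ell}.
\label{ratio}
\end{equation}
Two inductions on decreasing $m$, both starting at $m=\ell$, give the properties we need.

\begin{itemize}
\item \textbf{Positivity and bound.} Suppose that $c_{j,\ell}>0$ and $\rho_{j,\ell}\le u_{ph}$ for $m<j\le\ell$. Then $0\le\Pi\le u_{ph}^{k-1}$, so both brackets in Eq.~\eqref{ratio} are positive by Eq.~\eqref{basic}. As $\xi\ge0$, it follows that $c_{m,\ell}>0$. If $m\ge1$, then $\xi\ge1/2$, and the right-hand side is at least $3M-\frac{k+2}2qu_{ph}^{k-1}=1/u_{ph}$. Hence,
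\begin{equation}
c_{m,\ell}>0\quad(0\le m\le\ell),\qquad \rho_{m,\ell}\le u_{ph}\quad(m\ge1).
\label{positive}
\end{equation}

\item \textbf{Ordering.} We claim that $\rho_{m,\ell}\le\rho_{m,\ell+1}$ for all $m\ge1$. This is trivial for $m\ge\ell$. Let $1\le m<\ell$, and suppose that it holds for all larger first indices. When $\ell$ is replaced by $\ell+1$, the product $\Pi$ does not decrease and $\xi$ does not increase. The right-hand side of Eq.~\eqref{ratio} is nonincreasing in $\Pi$ and increasing in $\xi$. Thus, $1/\rho_{m,\ell+1}\le1/\rho_{m,\ell}$.
\end{itemize}

Consequently, the ratios $\lambda_\ell=c_{k+2,\ell}/c_{3,\ell}=\prod_{m=3}^{k+1}\rho_{m,\ell}$ satisfy
\begin{equation}
0=\lambda_3\le\lambda_4\le\lambda_5\le\dots\le u_{ph}^{k-1},\qquad \lambda_{k+2}>0 .
\label{lambda}
\end{equation}

Positivity also justifies Eq.~\eqref{series}. By Pringsheim's theorem, a power series with nonnegative coefficients and a finite radius of convergence is singular at the positive real point of its circle of convergence \cite{FS}. Since $U^mU'$ is analytic along $[0,s_{ph})$, its radius of convergence is at least $s_{ph}$. Furthermore,
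\begin{equation}
s_S^\ell F_\ell=\psi\int_0^1\left(\frac{s_S\sin\tau\psi}{\sin\psi}\right)^{\ell}d\tau .
\end{equation}
For $y<y_c$, the modulus of the bracket is bounded by a constant smaller than $s_{ph}$, and this remains true in a complex neighborhood of the corresponding $\psi$. The series \eqref{series} therefore converges uniformly in that neighborhood, and can be differentiated term by term any number of times.

\subsection{Angular Integrals}

Let $x=-\cot\psi$, so that $dx/d\psi=1+x^2$. The definition of $F_\ell$ gives $(1+x^2)F_\ell'=\ell xF_\ell+1$. Differentiating $j\ge1$ times, we obtain
\begin{equation}
(1+x^2)F_\ell^{(j+1)}=(\ell-2j)\,xF_\ell^{(j)}+j(\ell-j+1)F_\ell^{(j-1)} .
\label{Fode}
\end{equation}
As a function of $\psi$, $F_\ell$ is analytic at $\psi=0$ and vanishes there. Since $\psi=\arctan(-1/x)$ for $x<0$, we have $F_\ell^{(j)}=O(|x|^{-1-j})$ as $x\to-\infty$.

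We use the following elementary rule. If
\begin{equation}
(1+x^2)Z'=p\,xZ+\sigma,\qquad \sigma(x)>0,\qquad \lim_{x\to-\infty}(1+x^2)^{-p/2}Z=0,
\label{rule}
\end{equation}
then $Z>0$ everywhere. Indeed, the derivative of $(1+x^2)^{-p/2}Z$ is $(1+x^2)^{-p/2-1}\sigma>0$.

First, we take $Z=F_\ell^{(j)}$ and $p=\ell-2j$, for $1\le j\le\ell$. The boundary term is $O(|x|^{j-\ell-1})$ and vanishes. Starting from $F_\ell>0$, induction on $j$ gives $F_\ell^{(j)}>0$ for all $j\le\ell$. In addition, $F_0'=1/(1+x^2)>0$.

Next, for $\ell\ge3$, let $P_\ell=F_\ell''$. We have just shown that $P_\ell>0$ and $P_\ell'>0$, and Eq.~\eqref{Fode} with $j=3$ reads
\begin{equation}
(1+x^2)P_\ell''=(\ell-6)\,xP_\ell'+3(\ell-2)P_\ell .
\label{Pode}
\end{equation}
It follows that $K_\ell=xP_\ell'+3P_\ell$ satisfies
\begin{equation}
(1+x^2)K_\ell'=(\ell-2)\,xK_\ell+4P_\ell' .
\end{equation}
Since $K_\ell=O(|x|^{-3})$, the rule \eqref{rule} gives $K_\ell>0$.

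Finally, for $j>\ell\ge3$, consider the Wronskian $W_{\ell j}=P_\ell P_j'-P_jP_\ell'$. From Eq.~\eqref{Pode},
\begin{equation}
(1+x^2)W_{\ell j}'=(j-6)\,xW_{\ell j}+(j-\ell)P_jK_\ell .
\end{equation}
Here $W_{\ell j}=O(|x|^{-7})$, so the boundary term is $O(|x|^{-j-1})$. We conclude that
\begin{equation}
W_{\ell j}(x)>0\qquad\text{for all real }x\text{ and all } j>\ell\ge3 .
\label{wronskian}
\end{equation}

\subsection{Response of the Impact Parameter}

Below, a subscript $y$ denotes differentiation at fixed $(u_S,M,q)$. The positivity of $c_{0,\ell}$ and $F_\ell'$ implies $\Phi_y>0$. Moreover, $\Phi\to0$ as $y\to-\infty$. In the limit $y\to y_c$ we have $\Phi\to\infty$, because the limiting ray spirals toward the photon sphere. Thus, every $\Phi>0$ corresponds to exactly one image, with impact parameter $b(\Phi)$.

Since $\dot u=-1/b\ne0$ at the observer and $\Phi_y>0$, the implicit function theorem shows that this ray depends smoothly on $(\Phi,u_S,M,q)$. Each ray stays a finite distance from the photon sphere, so smoothness also holds at the endpoints $a=0$ and $a=a_c$.

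To find the dependence of $b$ on the parameters, we introduce the action $\mathcal A=\int_0^\Phi(\dot u^2-V)\,d\phi$, evaluated on the ray with $u(0)=u_S$ and $u(\Phi)=0$. Its first variation is
\begin{equation}
d\mathcal A=-b^{-2}\,d\Phi-2y\,du_S+2I_3\,dM-I_{k+2}\,dq .
\end{equation}
We equate the mixed derivatives with respect to $\Phi$ and to each of the other variables, as in the derivation of the Maxwell relations. With
\begin{equation}
X=\partial_yI_3,\qquad Y=\partial_yI_{k+2},\qquad N=\Phi_y/b^2>0,
\end{equation}
the result, at fixed $\Phi$, is
\begin{equation}
N\,d\ln b=-du_S+X\,dM-\tfrac12Y\,dq .
\label{maxwell}
\end{equation}
For example, in flat space $N=u_S$ and $X=u_S^2\tan^2(\Phi/2)$. At $\Phi=\pi/2$, Eq.~\eqref{maxwell} then reproduces the known approximation $b_0\simeq r_S+M$ \cite{Gates}.

The rescaling $(M,q,u_S)\to(tM,t^kq,u_S/t)$ multiplies $b$ by $t$. Inserting it into Eq.~\eqref{maxwell} gives the Euler identity
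\begin{equation}
N=u_S+MX-\tfrac k2\,qY .
\label{euler}
\end{equation}
In terms of $M$, $a$ and $R=r_S/M$, Eq.~\eqref{maxwell} therefore becomes
\begin{equation}
N\,d\ln b=N\,d\ln M+u_S\,d\ln R-\tfrac12M^kY\,da .
\label{response}
\end{equation}

We now combine the results of the two previous subsections. Setting $\omega_\ell=c_{3,\ell}s_S^{\ell-2}>0$, Eq.~\eqref{series} gives
\begin{equation}
X_y=\sum_{\ell\ge3}\omega_\ell P_\ell>0,\qquad Y_y=\sum_{\ell\ge3}\lambda_\ell\,\omega_\ell P_\ell>0 ,
\end{equation}
where the $P_\ell$ are evaluated at $y/s_S$. By Eq.~\eqref{lambda}, the ratio $\Lambda=Y_y/X_y$ lies in $(0,u_{ph}^{k-1}]$. By Eqs.~\eqref{lambda} and \eqref{wronskian}, it is strictly increasing:
\begin{equation}
X_y^2\,\Lambda_y=\frac1{s_S}\sum_{3\le\ell<j}\omega_\ell\,\omega_j\,(\lambda_j-\lambda_\ell)\,W_{\ell j}>0 .
\end{equation}
The rearrangement is allowed because all the series involved converge and have nonnegative terms. This last step is the standard composition argument of total positivity \cite{Karlin}.

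From Eqs.~\eqref{euler} and \eqref{basic}, we then obtain
\begin{equation}
N_y=X_y\left(M-\tfrac k2q\Lambda\right)>0,\qquad
\frac{dY}{dN}=\frac{\Lambda}{M-\frac k2q\Lambda}>0,
\end{equation}
and the last expression increases strictly with $y$. As $y\to-\infty$, every term in the series for $X$ and $Y$ decreases to zero, so that $Y\to0$ and $N\to u_S$. We have thus established the central property of the images.

\begin{itemize}
\item \textbf{Convexity.} For every admissible configuration, $N$ increases strictly with $\Phi$, and $Y$ is a strictly increasing, strictly convex function of $N>u_S$, with $Y\to0$ as $N\to u_S$.
\end{itemize}
In particular, $Y<(N-u_S)\,dY/dN<N\,dY/dN$, so $Y/N$ also increases strictly with $\Phi$.

\subsection{Gap Parameters}\label{sec:gaps}

Fix any three angles $0<\Phi_A<\Phi_B<\Phi_C$, and denote the corresponding impact parameters by $b_A$, $b_B$ and $b_C$. The gap parameters
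\begin{equation}
\Delta_{AB}=1-\frac{b_B}{b_A},\qquad \Delta_{BC}=1-\frac{b_C}{b_B}
\end{equation}
depend only on $(a,R)$. For three consecutive rings measured along the horizontal axis, they are the quantities $\Delta_n$ and $\Delta_{n+1}$ of Refs.~\cite{ATP,LIRQ}. We make no assumption about their signs. The passage from convexity to global uniqueness takes three steps.

\paragraph{Monotonicity.} Equation~\eqref{response} gives
\begin{equation}
d\ln\frac{b_A}{b_B}=u_S\left(\frac1{N_A}-\frac1{N_B}\right)d\ln R
+\frac{M^k}{2}\left(\frac{Y_B}{N_B}-\frac{Y_A}{N_A}\right)da .
\label{monotone}
\end{equation}
Both coefficients are positive. Hence, every gap parameter increases strictly with $R$ at fixed $a$, and with $a$ at fixed $R$.

\paragraph{Nested ranges.} For fixed $a$, it follows that $\Delta_{AB}$ maps the admissible values of $R$ bijectively onto an open interval $(L(a),H(a))$. The upper endpoint is the limit $R\to\infty$, and it is nondecreasing in $a$ by Eq.~\eqref{monotone}.

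The lower endpoint is the limit $r_S\to r_{ph}$. To study it, we choose units in which $u_{ph}=1$. Then,
\begin{equation}
V=u^2-\tfrac23u^3-\beta\,w(u),\qquad w=\tfrac23u^3-\tfrac{2}{k+2}u^{k+2},
\end{equation}
where $w$ is positive and increasing on $(0,1)$. Consider the equation for a directly outgoing ray with $E=b^{-2}$,
\begin{equation}
\Phi=\int_0^{u_S}\frac{du}{\sqrt{E-V}} .
\label{direct}
\end{equation}
At $u_S=1$, the integral decreases from $\infty$ to $0$ as $E$ runs over $(V(1),\infty)$, because $V'(1)=0$. Thus, Eq.~\eqref{direct} has a unique simple root, which decreases with $\Phi$. This root persists for $u_S$ slightly below $1$, where it gives the unique image with angle $\Phi$. It is therefore the required limit.

Differentiating Eq.~\eqref{direct} at $u_S=1$ with respect to $\beta$, we find
\begin{equation}
\frac{\partial\ln b}{\partial\beta}=\frac{\langle w\rangle}{2E},\qquad
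\frac{\partial\langle w\rangle}{\partial E}=-\frac32\,\mathrm{Cov}\!\left(w,\frac1{E-V}\right)<0 .
\end{equation}
The average and the covariance refer to the normalized weight $(E-V)^{-3/2}du$ on $[0,1]$. The covariance is positive because both of its arguments increase with $u$. Consequently, $\partial\ln b/\partial\beta$ increases with $\Phi$, so $b_B/b_A$ increases with $\beta$, and $L$ decreases with $a$. We conclude that
\begin{equation}
\big(L(a),H(a)\big)\subset\big(L(\tilde a),H(\tilde a)\big)\qquad\text{for }0\le a<\tilde a\le a_c .
\label{nested}
\end{equation}

\paragraph{The third image.} Start from any admissible configuration and raise $a$. By Eq.~\eqref{nested}, for each larger value up to $a_c$ there is exactly one admissible $R(a)$ that preserves $\Delta_{AB}$. There is then exactly one $M(a)$ that preserves both $b_A$ and $b_B$. By Eq.~\eqref{monotone} and the implicit function theorem, these functions are differentiable. Writing $\mu=d\ln M/da$ and $\nu=d\ln R/da$, Eq.~\eqref{response} shows that, along this curve, an arbitrary image changes according to
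\begin{equation}
N\,\frac{d\ln b}{da}=h(N),\qquad h(N)=\mu N+u_S\nu-\tfrac12M^kY(N).
\end{equation}
At each point of the curve, $h$ is strictly concave and vanishes at $N_A$ and $N_B$. It is therefore negative at $N_C>N_B$, and its limit $u_S(\mu+\nu)$ as $N\to u_S$ is also negative. Moreover, $h(N_A)=h(N_B)$ gives $\mu=\frac12M^k(Y_B-Y_A)/(N_B-N_A)>0$. Since $\mu+\nu=d\ln r_S/da$, we obtain
\begin{equation}
\frac{d\Delta_{BC}}{da}>0,\qquad \frac{dM}{da}>0,\qquad \frac{dr_S}{da}<0
\qquad\text{at fixed } b_A,\ b_B .
\label{signs}
\end{equation}

Now consider two admissible configurations with $a<\tilde a$ and $\Delta_{AB}\le\tilde\Delta_{AB}$. We follow the curve above from $(a,R)$ to a point $(\tilde a,R')$. It preserves $\Delta_{AB}$, so monotonicity gives $R'\le\tilde R$. Hence,
\[
\Delta_{BC}(a,R)<\Delta_{BC}(\tilde a,R')\le\Delta_{BC}(\tilde a,\tilde R).
\]
This proves the first of the following statements, which together form our main result. They hold for every integer $k\ge2$, all angles $0<\Phi_A<\Phi_B<\Phi_C$, and all admissible configurations \eqref{admissible}.

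\begin{itemize}
\item \textbf{Comparison.} Any two configurations satisfy
\begin{equation}
a<\tilde a\ \text{ and }\ \Delta_{AB}\le\tilde\Delta_{AB}
\quad\Longrightarrow\quad \Delta_{BC}<\tilde\Delta_{BC}.
\label{comparison}
\end{equation}

\item \textbf{Three images are sufficient.} The map $(a,r_S/M)\mapsto(\Delta_{AB},\Delta_{BC})$ is injective, and so is the map $(M,a,r_S)\mapsto(b_A,b_B,b_C)$. Indeed, equal gaps force $a=\tilde a$ by Eq.~\eqref{comparison}, and then $R=\tilde R$ by Eq.~\eqref{monotone}. Any one of the radii fixes $M$. If only angular radii are measured, they fix the mass-to-distance ratio.

\item \textbf{Two images are not sufficient.} The values $b_A$ and $b_B$ of any configuration are reproduced exactly, for every $\tilde a\in(a,a_c]$, by a unique admissible configuration. By Eq.~\eqref{signs}, it has a larger mass and a smaller emission radius. In particular, any two images of such a source around a qOS black hole are also those of a naked singularity.

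\item \textbf{Two images are sufficient at known mass.} The values $(M,b_A,b_B)$ determine $a$ and $r_S$. This follows because $M$ increases strictly along the curve of configurations that share $b_A$ and $b_B$.
\end{itemize}

The third statement is compatible with the disjoint intervals of Ref.~\cite{LIRQ}, which rely on the restriction $r_S\ge r_{ISCO}$. That restriction shortens the curve of degenerate configurations. However, for a black hole with $r_S>r_{ISCO}$, a segment of the curve always remains, by continuity.

The choice of angles is free. One may use the rings $n=0,1,2$ along the horizontal axis, without knowing the inclination. Alternatively, if $\theta_0>0$ is known, Eq.~\eqref{sweep} supplies three distinct angles within the $n=0$ and $n=1$ images alone. With a known mass-to-distance ratio, these two images suffice even for a face-on source.

\section{Thermodynamic Stability and Photon Rings}\label{sec4}

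\subsection{Separating Curves}

For fixed $a$, both gap parameters increase with $R$. The point $(\Delta_{AB},\Delta_{BC})$ thus traces the graph of a strictly increasing function,
\begin{equation}
\Delta_{BC}=\Sigma_a(\Delta_{AB}),
\end{equation}
which is given parametrically by the convergent series \eqref{series} with $m=0$. By Eq.~\eqref{comparison}, these graphs never meet, and they move upward as $a$ increases. For an admissible qOS configuration, the curves of the Davies point and of the extremal state give a complete classification:

\begin{itemize}
\item \textbf{Unstable black hole:} $\Delta_{BC}<\Sigma_{a_m}(\Delta_{AB})$ holds if and only if $a<a_m$.
\item \textbf{Stable black hole:} $\Sigma_{a_m}(\Delta_{AB})<\Delta_{BC}<\Sigma_{a_{ext}}(\Delta_{AB})$ holds if and only if $a_m<a<a_{ext}$.
\item \textbf{Naked singularity:} $\Delta_{BC}>\Sigma_{a_{ext}}(\Delta_{AB})$ holds if and only if $a_{ext}<a\le729/256$.
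\end{itemize}

Equality identifies the Davies point or the extremal black hole. If the measured $\Delta_{AB}$ lies outside the domain of one of these curves, Eq.~\eqref{nested} shows that $a$ exceeds the corresponding threshold, and the point is counted as lying above that curve. The same classification holds for RN, with $a_m=3/4$ and $a_{ext}=1$.

Since $a$ fixes $z$ through Eq.~\eqref{thermo}, the two gaps determine the value of $C_{\hat\alpha}/M^2$, and not only its sign. They also decide between the small and large phases of the geometrothermodynamic classification of Ref.~\cite{LIRQ}, including inside the window $\Delta_2\in[0.0033,0.0080]$.

The method does not depend on the definition of temperature. For instance, the surface-gravity temperature $T_H=(2z-1)/[2\pi r_h(1+z)]$ is maximal at fixed $\hat\alpha$ when $2z^2+2z-3=0$. To use this convention, one only replaces $a_m$ by $(2\sqrt7-1)/4\simeq1.0729$.

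For high orders, the curves reduce to the known Lyapunov test. If $a<a_c$, the strong-deflection formula \cite{BS,ATP} gives $\Delta_{n+1}/\Delta_n\to e^{-\pi\kappa}$ as $n\to\infty$, where $\kappa^2=-V''(u_{ph})/2=1-(k-1)\beta$. For qOS, Eq.~\eqref{beta} then yields
\begin{equation}
\frac{\hat\alpha}{M^2}=\frac{729\,(1-\kappa^2)}{(4-\kappa^2)^4}.
\end{equation}
At $a=a_c$, the exponent $\kappa$ vanishes and the logarithmic approximation fails \cite{IST}. In contrast, Eq.~\eqref{comparison} is exact at every order, including at this endpoint.

\subsection{Observational Tests}

Equation~\eqref{comparison} turns any single computed configuration, marked by an asterisk, into a test that is valid for all emission radii:
\begin{equation}
\begin{aligned}
\Delta_{AB}\le\Delta_{AB}^*\ \text{ and }\ \Delta_{BC}>\Delta_{BC}^*&\quad\Longrightarrow\quad a>a^*,\\
\Delta_{AB}\ge\Delta_{AB}^*\ \text{ and }\ \Delta_{BC}<\Delta_{BC}^*&\quad\Longrightarrow\quad a<a^*.
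\end{aligned}
\label{tests}
\end{equation}
Here the case $a=a^*$ is excluded by monotonicity in $R$. If the measurements confine the gaps to a rectangle, it is enough to check these conditions at its lower-right and upper-left corners, respectively.

\begin{table}[h]
\centering
\caption{Reference qOS configurations. The values of $\Delta_0$ and $\Delta_1$ are the ray-tracing results of Ref.~\cite{LIRQ} for $r_S=r_{ISCO}$. The last column is the high-order limit of $\Delta_{n+1}/\Delta_n$.}
\label{tab}
\begin{tabular}{lcccc}
\toprule
Configuration & $\hat\alpha/M^2$ & $\Delta_0$ & $\Delta_1$ & $e^{-\pi\kappa}$\\
\midrule
Schwarzschild & $0$ & $0.20964$ & $0.04945$ & $0.043$\\
Davies point & $1.2835$ & $0.19885$ & $0.05692$ & $0.058$\\
Extremal & $1.6875$ & $0.19481$ & $0.06022$ & $0.067$\\
\bottomrule
\end{tabular}
\end{table}

As an illustration, we apply Eq.~\eqref{tests} to Table~\ref{tab}. To the accuracy of the quoted values, the following conditions are sufficient for any admissible source, whether or not it lies at the ISCO:
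\begin{itemize}
\item \textbf{Unstable black hole:} $\Delta_0\ge0.19885$ and $\Delta_1<0.05692$.
\item \textbf{Stable black hole:} $0.19481\le\Delta_0\le0.19885$ and $0.05692<\Delta_1<0.06022$.
\item \textbf{Naked singularity:} $\Delta_0\le0.19481$ and $\Delta_1>0.06022$.
\end{itemize}
The table also indicates the precision involved. Because each $\Sigma_a$ is increasing, the Davies and extremal curves are separated in $\Delta_1$ by at least $0.0033$ throughout $0.19481\le\Delta_0\le0.19885$. Likewise, the Schwarzschild and Davies curves are separated by at least $0.0074$ throughout $0.19885\le\Delta_0\le0.20964$.

For a black hole, the data can themselves confirm that $r_S>r_{ph}$. If $r_h<r_S\le r_{ph}$, the escaping rays have no turning point, and Eq.~\eqref{direct} shows that $b$ increases with $\Phi$. All gap parameters are then negative. A single positive gap therefore places the source outside the photon sphere.

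\section{Conclusions}\label{sec5}

We have shown that three images of a luminous ring determine the mass, the quantum parameter and the emission radius of a qOS configuration uniquely, and that two images do not. The result covers the whole range in which a photon sphere exists, every source outside that sphere, and images of any order. It rests on the convexity of the response $Y$ as a function of $N$, which follows from a recursion for the expansion coefficients and a Wronskian inequality for the angular integrals. The same argument applies to the RN metric and to every integer power $k\ge2$ in Eq.~\eqref{metric}.

On the thermodynamic side, the overlapping gap intervals of Ref.~\cite{LIRQ} are replaced by disjoint regions in the plane of two gap parameters. Their boundaries correspond to the Davies point and to the extremal black hole. This classification requires neither the mass, the distance, the inclination, nor the assumption that the emission begins at the ISCO.

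Our analysis holds within the static family \eqref{metric}, and assumes that the images of one emission radius have been correctly identified. It does not cover rotation, sources inside the photon sphere, or naked singularities with $a>a_c$. Uniqueness also does not remove the observational difficulty, since the separations above are below one percent of the ring radius. A natural next problem is the two-epoch scheme of Ref.~\cite{BTPG}, in which only the $n=0$ and $n=1$ images of a face-on source are measured, at two different emission radii. Whether these data also determine $M$ and $\hat\alpha$ globally is not settled here.

\end{document}
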